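\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newtheorem{eg}[theo]{Example}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\del}{{\partial}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\can}{{\mathrm{can}}}
\newcommand{\Dens}{{\mathrm{Dens}}}
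\newcommand{\Cone}{{\mathrm{Cone}}}
\newcommand{\Diff}{{\mathrm{Diff}}}
\newcommand{\Pois}{{\mathrm{Pois}}}
\newcommand{\Thick}{{\mathrm{Thick}}}

\begin{document}

\title{Phase Spaces and Boundary Theories for\\ General Classical Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Butson and Yoo attach a local $(-1)$-shifted homotopy Poisson structure to a boundary condition for a classical field theory, provided that the theory is topological normal to the boundary and the boundary condition is a Lagrangian subbundle. We remove both hypotheses, prove that the structure is unique up to contractible choice, and identify the space of local homotopy Poisson structures with the space of local Lagrangian thickenings. Further, we prove that every theory with non-characteristic boundary, and in particular every elliptic theory, has a phase space of finite rank with a strictly local symplectic structure. This answers a question of Contreras, Elliott and Gwilliam.
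\end{abstract}

\tableofcontents

\section{Introduction}

In the BV formalism of Costello and Gwilliam \cite{CG}, a perturbative classical field theory is a local $L_\infty$ algebra with a $(-1)$-shifted symplectic pairing. Butson and Yoo \cite{BY} enlarged this class by allowing local shifted Poisson structures, and their main theorem shows that such structures arise on boundary conditions. It has two hypotheses. The bulk theory must be topological normal to the boundary, and the boundary condition must be a Lagrangian subbundle of the phase space preserved by all the brackets. The first excludes the scalar field and Yang--Mills theory. The second excludes additional degrees of freedom on the boundary, and Lagrangians that are isotropic only up to homotopy.

The later work on bulk--boundary systems in \cite{GRW} \cite{Rab20} \cite{Rab22} keeps these hypotheses, while recent work on quantization such as \cite{Yano} \cite{Zeng} starts from a given Poisson structure. For a general theory, even the existence of the phase space is an issue. Contreras, Elliott and Gwilliam state it as a hypothesis \cite[Hypothesis 2.5]{CEG}, and ask for conditions on the theory which guarantee it.

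In this paper, we construct the boundary theory of an arbitrary local boundary condition for an arbitrary classical field theory. We also prove the hypothesis of \cite{CEG} under a condition on the symbol of the linearized equations, which every elliptic theory satisfies.

\subsection{Summary of Results}

We first describe the picture schematically, in the language of \cite{PTVV}. A field theory on a manifold $M$ with boundary $N$ has a space $J$ of jets of solutions along $N$. The boundary terms in integration by parts define a closed $2$-form $\omega^\del$ of degree $0$ on $J$, which we call the Green form. A boundary condition is a Lagrangian $L\to J$. Formally, a neighbourhood of a Lagrangian is a deformation of its cotangent bundle, and the Hamiltonian of the deformation is a homotopy Poisson structure $\Pi$ on $L$. The deformed cotangent bundle is the higher Poisson centre $\calZ_\Pi(L)$.

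The difficulty is locality. The space $J$ is modelled on a bundle of infinite rank, the Green form has an infinite-dimensional kernel, and $\Pi$ has to be given by polydifferential operators. In Section \ref{sec:pro} we set up a calculus in which these issues can be handled. A \emph{local boundary condition} is then any local $L_\infty$ map $L\to J$, with $L$ of finite rank, together with a Lagrangian structure (Definition \ref{def:bc}). Our main result makes no assumption on the bulk theory.

\begin{theo}\label{thm:A}
Let $L\to J$ be a local boundary condition for a classical field theory on a manifold with boundary. Then there is a local $(-1)$-shifted homotopy Poisson structure $\Pi$ on $L$, together with an equivalence $\calZ_\Pi(L)\to J$ under $L$ which respects the $2$-forms and the Lagrangian structures up to a specified homotopy. The space of such data is contractible. Under the hypotheses of \cite[Theorem 3.15]{BY}, it contains the Poisson structure constructed there.
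\end{theo}

The Lagrangian condition is also necessary for such an equivalence to exist, by Lemma \ref{lem:23}. Theorem \ref{thm:A} rests on a lifting property proved in Section \ref{sec:thick}, which also classifies all Lagrangian maps out of $L$. We call these the Lagrangian thickenings of $L$.

\begin{theo}\label{thm:B}
For every local moduli problem $L$, the assignment $\Pi\mapsto\calZ_\Pi(L)$ is a weak equivalence from the space of local $(-1)$-shifted homotopy Poisson structures on $L$ to the space of local Lagrangian thickenings of $L$.
\end{theo}

Since $\calZ_\Pi(L)$ is the phase space of the universal bulk theory of \cite{BY}, this is a precise form of its universality: a boundary theory determines the phase space of every bulk theory that induces it.

In Section \ref{sec:phase} we apply these results to field theories, and construct the phase space in the absence of a boundary condition.

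\begin{theo}\label{thm:C}
Suppose that the boundary is non-characteristic in the sense of Definition \ref{def:nc}. This holds for all elliptic theories, and for all theories topological normal to the boundary. Then $(J,\omega^\del)$ is equivalent to a local moduli problem of finite rank with a strictly local $0$-shifted symplectic structure. Moreover, the theory has a local boundary condition near each point of the boundary.
\end{theo}

Section \ref{sec:ex} treats Yang--Mills theory and boundary degrees of freedom, and shows that Theorem \ref{thm:C} can fail for a characteristic boundary. We do not know whether nondegeneracy of the Green form up to homotopy is by itself enough for a strictly local model. All of our results are classical.

We now indicate what is taken from earlier work. The Green form comes from the BV-BFV formalism of Cattaneo, Mnev and Reshetikhin \cite{CMR}, who divide by its kernel when the quotient is smooth. Our notion of boundary condition follows \cite[Definition 2.7]{CEG}. For derived Artin stacks, Lagrangians carry Poisson structures by Melani and Safronov \cite{MS}. The equivalence between Poisson structures and Lagrangian thickenings was proposed by Costello and Rozenblyum, see also \cite{Calaque}, and was proved for derived schemes by Tomi\'c \cite{Tomic}. Independence of the choice of a tubular neighbourhood was proved for coisotropic submanifolds by Cattaneo and Sch\"atz \cite{CS}. These results concern finite-dimensional spaces and do not address locality. Our proof is a homotopical version of Weinstein's argument \cite{Weinstein}; compare \cite{JS} and the formal Darboux lemma of \cite{CG}.

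The linear part of Theorem \ref{thm:C} is modelled on Kashiwara's theory of non-characteristic restriction of $D$-modules \cite{Kashiwara}, and Lemma \ref{lem:surgery} is a form of Ranicki's algebraic surgery \cite{Ranicki}. Nonlinear derived Cauchy problems and boundary conditions are studied by $D$-module methods in \cite{Paugam} \cite{KSY}.

\subsection{Conventions}

\begin{itemize}
\item The ground field $k$ is $\R$ or $\mathbb C$, and $\N=\{0,1,2,\dots\}$. We write $M$ for a manifold with boundary, and $N$ for a manifold without boundary, usually $\del M$.
\item A \emph{bundle} is a smooth $\Z$-graded vector bundle of finite total rank, and $V^!=V^\vee\otimes\Dens$. We use the same letter for a bundle and its sections. Each polydifferential operator has finite order.
\item We describe a local $L_\infty$ algebra $\g$ by its fields $V=\g[1]$. The brackets then form a vector field $Q$ of degree $1$, whose linear part is written $d$.
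\item The de Rham differential on fields is $\delta$. The differential on a complex of linear or multilinear maps is $D$; for a linear map, $Du=du-(-1)^{|u|}ud$.
\item The cone of $u:V\to W$ is $V[1]\oplus W$, with $d(v,w)=(-dv,dw+uv)$.
\end{itemize}

\section{Pro-Local Moduli Problems}\label{sec:pro}

In this section, we extend the local moduli problems of \cite{CG} \cite{BY} to bundles of jets, and prove two lifting lemmas. Both the boundary theory and the phase space will be constructed from them.

\subsection{Pro-Local Moduli Problems and Local Forms}

\begin{defn}
A \emph{pro-bundle} on $N$ is a countable product of bundles. A polydifferential operator between pro-bundles is a family of ordinary polydifferential operators, one to each factor of the target, each involving only finitely many factors of its inputs.

A \emph{formal map} $F:V\to W$ is a sequence of graded symmetric polydifferential operators $F_n:V^{\times n}\to W$ of degree $0$, for $n\geq 1$. A \emph{vector field} on $V$ is such a sequence with $W=V$, of any fixed degree.

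A \emph{pro-local moduli problem} is a pro-bundle $V$ with a square zero vector field $Q$ of degree $1$. It is \emph{local} if $V$ is a bundle. A \emph{map} of pro-local moduli problems is a formal map intertwining the vector fields, that is, an $L_\infty$ morphism.
\end{defn}

A chain map is a \emph{local homotopy equivalence} if it has a homotopy inverse such that the inverse and both homotopies are differential operators. A map $F$ of pro-local moduli problems is an \emph{equivalence} if $F_1$ is a local homotopy equivalence.

\begin{defn}
A \emph{local $p$-form of weight $n\geq\max(p,1)$} on $V$ is a multilinear functional
$$(v_1,\dots,v_n)\mapsto\int_N P(v_1,\dots,v_n)$$
on compactly supported sections, where $P$ is a polydifferential operator valued in densities. It is required to be graded antisymmetric in $p$ of its arguments and graded symmetric in the others. A \emph{local $p$-form} is a formal sum of these over all weights. The weight $2$ part $\omega_0$ of a $2$-form $\omega$ is its \emph{constant term}.
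\end{defn}

Pullback, $\delta$, contraction $\iota_X$ and Lie derivative $\calL_X$ are given by substituting polydifferential operators into arguments and symmetrizing. They therefore preserve local forms, and they obey the usual Cartan calculus. For a constant $2$-form $b$ we put $b^\flat(v)=b(v,-)$, and we fix signs so that $(\calL_db)^\flat=D(b^\flat)$.

We use two elementary facts. First, a closed form $\alpha$ of weight $n$ equals $\frac1n\delta\iota_e\alpha$, where $e$ is the Euler vector field. Thus the de Rham complex of local forms is acyclic, and nothing is lost by using strictly closed forms in place of the homotopy closed forms of \cite{PTVV}. Second, call a constant $2$-form $\omega_V$ on a bundle \emph{strictly local symplectic} if it is the integral of a fibrewise nondegenerate pairing. In this case, integration by parts shows that $X\mapsto\iota_X\omega_V$ is a bijection from vector fields to local $1$-forms of weight at least $2$.

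To obtain spaces of structures we need coefficients. Let $\sA$ be a commutative dg algebra over $k$. An operator or form \emph{over $\sA$} is one whose components lie in the tensor product of $\sA$ with the corresponding space; for maps to a pro-bundle this is understood factor by factor. In all equations $Q$ is replaced by $d_\sA+Q$, and $D$ and $\calL_Q$ include $d_\sA$. Throughout Sections \ref{sec:pro} and \ref{sec:thick} we fix a surjection
$$\sA\to\sB\qquad\text{with kernel }\sK.$$
We allow $\sB=0$, in which case a lifting statement is an existence statement.

\subsection{Transfer of Local $L_\infty$ Structures}

The following is a relative form of homotopy transfer. Let $Y=L\oplus W$ be a bundle, and let $f:(L,Q_L)\to(J,Q_J)$ be a map of pro-local moduli problems over $\sA$. Let $d$ be a differential on $Y$ and $u:(Y,d)\to J$ a local homotopy equivalence, both over $\sA$, which restrict on $L$ to the linear parts of $Q_L$ and $f$. By an \emph{extension} we mean a structure $Q$ of local moduli problem on $Y$ and a map $F:(Y,Q)\to(J,Q_J)$, with linear parts $d$ and $u$, which restrict to $Q_L$ and $f$ when all inputs lie in $L$.

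\begin{lemma}\label{lem:transfer}
Every extension over $\sB$ lifts to an extension over $\sA$.
\end{lemma}

\begin{proof}
Lift $Q$ and $F$ arbitrarily, subject to the prescribed linear parts and restrictions to $L$. Regard them as a coderivation and a coalgebra map, and put $\hat Q=d_\sA+Q$ and $\hat Q_J=d_\sA+Q_J$. Suppose that $\hat Q^2$ and $\hat Q_JF-F\hat Q$ vanish in arities less than $n$, where $n\geq2$. Let $\epsilon$ and $\epsilon'$ be their components of arity $n$.

For $Z=Y$ or $J$, let $\mathcal H(Z)$ be the complex of symmetric polydifferential operators $Y^{\times n}\to Z$ which have coefficients in $\sK$ and vanish on $L^{\times n}$. Then $\epsilon\in\mathcal H(Y)$ and $\epsilon'\in\mathcal H(J)$. The identities
$$[\hat Q,\hat Q^2]=0,\qquad \hat Q_J(\hat Q_JF-F\hat Q)+(\hat Q_JF-F\hat Q)\hat Q=-F\hat Q^2$$
give $D\epsilon=0$ and $D\epsilon'=-u\epsilon$. Thus $(\epsilon,\epsilon')$ is a cocycle in the cone of $u:\mathcal H(Y)\to\mathcal H(J)$. This cone is acyclic, because $\mathcal H$ is functorial for differential operators over $\sA$.

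Replacing $(Q_n,F_n)$ by $(Q_n-q,F_n+\varphi)$ changes $(\epsilon,\epsilon')$ by the coboundary $(-Dq,D\varphi+uq)$. We can therefore make it vanish, without changing anything in lower arity, on $L$, or over $\sB$. Induction on $n$ completes the proof.
\end{proof}

\subsection{A Relative Darboux Lemma}

Let $Y=L\oplus W$ be a bundle with a strictly local symplectic form $\omega_Y$ of degree $0$. Forms on $Y$ are graded by their \emph{fibre weight}, the number of arguments in $W$, and $\delta$ preserves this grading.

\begin{lemma}\label{lem:darboux}
Let $\omega'$ be a closed local $2$-form of degree $0$ on $Y$ over $\sA$. Suppose that $\omega'-\omega_Y$ has weight at least $3$, has coefficients in $\sK$, and pulls back to zero on $L$. Then there is a formal automorphism $\phi$ of $Y$ with $\phi^*\omega'=\omega_Y$, such that $\phi_1=\id$, $\phi|_L=\id$, and $\phi\equiv\id$ modulo $\sK$.
\end{lemma}

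\begin{proof}
Let $\gamma$ be the part of $\omega'-\omega_Y$ of lowest weight $n$, and write $\gamma=\sum_{j\geq1}\gamma_j$ by fibre weight. Let $e_W$ be the Euler vector field of $W$, and define $X$ by
\begin{equation}\label{eq:moser}
\iota_X\omega_Y=\sum_{j\geq 1}\tfrac1j\,\iota_{e_W}\gamma_j .
\end{equation}
Each $\gamma_j$ is closed, so $\calL_X\omega_Y=\gamma$. The vector field $X$ has degree $0$, arity $n-1\geq2$ and coefficients in $\sK$. It vanishes on $L$ because $e_W$ does. Hence its flow $\exp(-X)$ is a formal automorphism with the last three properties required of $\phi$. The form $\exp(-X)^*\omega'$ satisfies the hypotheses again, and agrees with $\omega_Y$ through weight $n$. We repeat this step. The composite of the resulting flows stabilizes in each arity, and is the required $\phi$.
\end{proof}

\section{Lagrangian Thickenings and Local Homotopy Poisson Structures}\label{sec:thick}

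In this section, we prove that every local Lagrangian map is equivalent to the zero section of a local higher Poisson centre, and deduce Theorem \ref{thm:B}. We fix a local moduli problem $(L,Q_L)$ on $N$, defined over $k$.

\subsection{Local Lagrangian Thickenings}

\begin{defn}\label{def:thick}
An \emph{isotropic map} $\calT=(J,\omega,f,\eta)$ out of $L$ consists of
\begin{itemize}
\item a pro-local moduli problem $(J,Q_J)$, with a closed local $2$-form $\omega$ of degree $0$ such that $\calL_{Q_J}\omega=0$, and
\item a map $f:L\to J$, with a closed local $2$-form $\eta$ of degree $-1$ on $L$ such that $f^*\omega=\calL_{Q_L}\eta$.
\end{itemize}
The constant term of the last equation says that the differential operator
$$\kappa:\Cone(f_1)\to L^!,\qquad \kappa(l,v)=\eta_0(l,-)+\omega_0(v,f_1-)$$
is a chain map. We call $\calT$ a \emph{Lagrangian thickening} of $L$ if $\kappa$ is a local homotopy equivalence.

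A \emph{morphism} $\calT\to\calT'$ is a pair $(G,\tau)$, where $G:J\to J'$ is a map and $\tau$ is a closed local $2$-form of degree $-1$ on $J$, such that
$$Gf=f',\qquad G^*\omega'=\omega+\calL_{Q_J}\tau,\qquad f^*\tau=\eta'-\eta .$$
Morphisms compose by $(G',\tau')(G,\tau)=(G'G,\tau+G^*\tau')$.
\end{defn}

This is the definition of a Lagrangian from \cite{PTVV}, read in the category of complexes of differential operators. We assume neither that $f_1$ is injective nor that $\omega$ is nondegenerate.

\begin{lemma}\label{lem:23}
Let $(G,\tau):\calT\to\calT'$ be a morphism of isotropic maps. Any two of the following imply the third: $\calT$ is Lagrangian; $\calT'$ is Lagrangian; $G$ is an equivalence.
\end{lemma}

\begin{proof}
The map $\bar G=(\id,G_1):\Cone(f_1)\to\Cone(f'_1)$ is a local homotopy equivalence if and only if $G_1$ is. The constant terms of the equations defining a morphism give $\kappa'\bar G-\kappa=DH$, where $H(l,v)=\tau_0(v,f_1-)$.
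\end{proof}

\subsection{Presentations by Local Higher Poisson Centres}

Let $T^*L=L\oplus L^!$, with zero section $\sigma_0$ and with the strictly local symplectic form determined by $\omega_\can(p,x)=\int_N\langle p,x\rangle$. Local functions of fibre weight $j$ on $T^*L$ are the multilocal $j$-polyvector fields of \cite{BY}, and their Poisson bracket is the Schouten bracket \cite[Theorem 3.15]{BY}. In particular $Q_L$ corresponds to a function $S_L$ of fibre weight $1$.

A \emph{local $(-1)$-shifted homotopy Poisson structure} on $L$ is thus a local function $\Pi$ on $T^*L$, of degree $1$ and fibre weight at least $2$, such that the Hamiltonian vector field of $S_L+\Pi$ has square zero. The resulting local moduli problem is the \emph{local higher Poisson centre} $\calZ_\Pi(L)$. We regard it as a Lagrangian thickening, with $(\omega,f,\eta)=(\omega_\can,\sigma_0,0)$.

\begin{defn}
A \emph{presentation} of a Lagrangian thickening $\calT$ is a local $(-1)$-shifted homotopy Poisson structure $\Pi$ on $L$ together with a morphism $(F,\theta):\calZ_\Pi(L)\to\calT$.
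\end{defn}

By Lemma \ref{lem:23}, the map $F$ is automatically an equivalence. The main step of the paper is the following:

\begin{prop}\label{prop:lift}
Let $\calT=(J,\omega,f,\eta)$ be a Lagrangian thickening of $L$ over $\sA$. Every presentation of $\calT$ over $\sB$ lifts to a presentation over $\sA$.
\end{prop}

\begin{proof}
Put $Y=T^*L$. We first construct $Q$ and $F$ without requiring $Q$ to be Hamiltonian, and then correct them by a change of coordinates.

\emph{Step 1: the linear part.} Consider differential operators $\pi:L^!\to L$, $g:L^!\to J$ and $a:L^!\to L^!$, of degrees $1$, $0$ and $-1$, with no symmetry condition on $\pi$. Put
$$d_Y(x,p)=(dx+\pi p,dp),\qquad u(x,p)=f_1x+gp,\qquad s(p)=(-\pi p,gp)\in\Cone(f_1).$$
Then $d_Y$ is a differential and $u$ is a chain map if and only if $Ds=0$.

Let $\theta_0$ be a constant $2$-form of degree $-1$ on $Y$ which restricts to $\eta_0$ on $L$ and satisfies $\theta_0(p,-)|_L=ap$. For $p\in L^!$ we have
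$$(u^*\omega_0-\calL_{d_Y}\theta_0)(p,-)|_L=\omega_0(gp,f_1-)-\eta_0(\pi p,-)-(Da)p=(\kappa s-Da)p .$$
Hence the part of fibre weight $1$ of $u^*\omega_0-\calL_{d_Y}\theta_0$ is $\omega_\can$ if and only if $\kappa s-Da=\id$. In particular, the given presentation determines a solution over $\sB$ of
\begin{equation}\label{eq:lin}
Ds=0,\qquad \kappa s-Da=\id .
\end{equation}

These equations say that $(s,-a)$ is a primitive of the cocycle $(0,\id)$ in the complex $\Diff(L^!,\Cone(\kappa))$. Lift $(s,a)$ arbitrarily to $\sA$. The error in \eqref{eq:lin} is then a cocycle with coefficients in $\sK$. As $\Cone(\kappa)$ is contractible over $\sA$, the error has a primitive with coefficients in $\sK$. Subtracting it gives a lift which solves \eqref{eq:lin} over $\sA$.

Since $\kappa s$ is homotopic to the identity, $s$ is a local homotopy equivalence. The cones of $s$ and of $u$ are the same complex, so $u$ is a local homotopy equivalence too.

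\emph{Step 2: the brackets.} By Lemma \ref{lem:transfer}, the vector field and the map given over $\sB$ lift to a structure $Q$ on $Y$ and a map $F:(Y,Q)\to(J,Q_J)$ over $\sA$. They have linear parts $d_Y$ and $u$, and restrict to $Q_L$ and $f$ on $L$.

\emph{Step 3: the form.} Closed $2$-forms decompose by weight and fibre weight. We can thus lift $\theta$ to a closed $2$-form over $\sA$ whose part of fibre weight $0$ is $\eta$, and whose constant part of fibre weight $1$ is given by $a$. Put
$$\omega'=F^*\omega-\calL_Q\theta .$$
This form is closed, satisfies $\calL_Q\omega'=0$, and is congruent to $\omega_\can$ modulo $\sK$. Its pullback to $L$ is $f^*\omega-\calL_{Q_L}\eta=0$. By Step 1, its constant term is $\omega_\can+\gamma$, where $\gamma$ has fibre weight $2$ and coefficients in $\sK$.

Define $X$ from $\gamma$ by \eqref{eq:moser}. It is a linear operator $L^!\to L$, extended by zero on $L$. Thus $X^2=0$, $\calL_X\omega_\can=\gamma$ and $\calL_X\gamma=0$, and so $\exp(-X)^*\omega'$ has constant term $\omega_\can$. Applying Lemma \ref{lem:darboux} to this form, we obtain a formal automorphism $\phi$ of $Y$ with
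$$\phi^*\omega'=\omega_\can,\qquad \phi\sigma_0=\sigma_0,\qquad \phi\equiv\id\ \text{ modulo }\sK .$$

\emph{Step 4: the Hamiltonian.} Let $Q'$ be the structure on $Y$ for which $\phi:(Y,Q')\to(Y,Q)$ is a map. Then $Q'$ restricts to $Q_L$ on $L$, and $\calL_{Q'}\omega_\can=0$. As $d_\sA\omega_\can=0$, the $1$-form $\iota_{Q'}\omega_\can$ is closed. So $Q'$ is the Hamiltonian vector field of a unique local function $S$ of degree $1$.

Write $S=\sum_jS_j$ by fibre weight. Along $L$, the $L^!$ component of $Q'$ is given by $\delta S_0$, and the $L$ component is the vector field corresponding to $S_1$. Hence $S_0=0$ and $S_1=S_L$. It follows that $\Pi=\sum_{j\geq2}S_j$ is a homotopy Poisson structure over $\sA$ with $\calZ_\Pi(L)=(Y,Q')$. Finally,
$$(F\phi)^*\omega=\omega_\can+\calL_{Q'}\phi^*\theta,\qquad F\phi\sigma_0=f,\qquad\sigma_0^*\phi^*\theta=\eta .$$
Thus $(\Pi,F\phi,\phi^*\theta)$ is a presentation. It reduces to the given one over $\sB$, since $\phi$ reduces to the identity.
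\end{proof}

\subsection{The Space of Lagrangian Thickenings}

Let $\Omega_n$ be the algebra of polynomial differential forms on the simplex $\Delta^n$. Let $\Pois(L)$ be the simplicial set whose $n$-simplices are the local $(-1)$-shifted homotopy Poisson structures on $L$ over $\Omega_n$. The \emph{space of presentations} of a thickening is defined in the same way.

Let $\calC_n$ be the category of Lagrangian thickenings of $L$ over $\Omega_n$, with underlying pro-bundles taken from a fixed set of representatives. Every morphism of $\calC_n$ is an equivalence, by Lemma \ref{lem:23}. We define $\Thick(L)$ as the diagonal of the bisimplicial set $\mathrm N_q\calC_n$, where $\mathrm N$ denotes the nerve.

\begin{theo}\label{thm:equiv}
The space of presentations of any Lagrangian thickening of $L$ is a contractible Kan complex. The map $\Pi\mapsto\calZ_\Pi(L)$ is a weak equivalence $\Pois(L)\to\Thick(L)$.
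\end{theo}

\begin{proof}
Let $\calD_n$ be the disjoint union, over $\Pi\in\Pois(L)_n$, of the categories of objects of $\calC_n$ under $\calZ_\Pi(L)$. An object of $\calD_n$ is a thickening over $\Omega_n$ together with a presentation.

The restriction map from $\Omega_n$ to the algebra $\Omega(\del\Delta^n)$ of compatible forms on the faces is surjective \cite{BG}; for $n=0$ its target is zero. A compatible family of presentations on the faces is the same as a presentation over $\Omega(\del\Delta^n)$. Proposition \ref{prop:lift} therefore says that $\mathrm N_0\calD_\bullet\to\mathrm N_0\calC_\bullet$ is a trivial Kan fibration. Its fibres are the spaces of presentations, which proves the first claim.

A lift to $\calD_n$ of a chain of $q$ morphisms in $\calC_n$ is the same as a presentation of the first object of the chain. So each $\mathrm N_q\calD_\bullet\to\mathrm N_q\calC_\bullet$ is a base change of the map above, and is a weak equivalence. On the other hand, $\Pi\mapsto\id_{\calZ_\Pi(L)}$ picks out an initial object in each component of $\calD_n$. So $\Pois(L)_n\to\mathrm N_\bullet\calD_n$ is a weak equivalence for each $n$. Levelwise weak equivalences of bisimplicial sets induce weak equivalences of diagonals, and the composite of the two resulting maps is $\Pi\mapsto\calZ_\Pi(L)$.
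\end{proof}

This proves Theorem \ref{thm:B}.

\begin{rmk}\label{rmk:gauge}
A $1$-simplex of $\Pois(L)$ has the form $\Pi(t)+dt\,H(t)$, where $H(t)$ has degree $0$ and fibre weight at least $2$. The Hamiltonian flow of $H(t)$ converges in each arity, since bracketing with $H(t)$ raises fibre weight and does not lower weight. Thus the Poisson structures in any two presentations of $\calT$ differ by a local symplectic automorphism of $T^*L$ which fixes the zero section.
\end{rmk}

\section{Phase Spaces and Boundary Theories}\label{sec:phase}

In this section, we prove Theorems \ref{thm:A} and \ref{thm:C}. A \emph{classical field theory} on $M$ is a local moduli problem $(E,Q)$ with a fibrewise nondegenerate, graded antisymmetric pairing $\omega:E\otimes E\to\Dens_M$ of degree $-1$. Its integral $\omega_M=\int_M\omega$ is required to be $Q$-invariant on sections compactly supported in the interior. All data are smooth up to the boundary $N=\del M$.

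\subsection{The Green Form}

Choose a collar $N\times[0,\e)$ with coordinate $t$, and identify $E$ on the collar with the pullback of $E|_N$. The jets of sections along $N$ form the pro-bundle $J=\prod_{i\geq0}E|_N$, and we write $j\varphi=(\del_t^i\varphi|_N)_{i\geq 0}$. Different choices change $J$ by an invertible differential operator. Since the brackets are polydifferential operators, they induce a structure $Q_J$ on $J$ for which $j$ is a strict map.

We regard $\omega_M$ as a $2$-form on all compactly supported sections, including those whose support meets $N$.

\begin{prop}
There is a unique local $2$-form $\omega^\del$ on $J$ such that
$$j^*\omega^\del=\calL_Q\omega_M .$$
It has degree $0$, is closed, and satisfies $\calL_{Q_J}\omega^\del=0$. We call it the \emph{Green form}.
\end{prop}

\begin{proof}
Integrating by parts, we can write the weight $n$ part of $\calL_Q\omega_M$ as
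$$\int_M\langle P(\varphi_1,\dots,\varphi_{n-1}),\varphi_n\rangle+\int_NP'(j\varphi_1,\dots,j\varphi_n)$$
with $P$ and $P'$ polydifferential. This vanishes on sections supported in the interior. So $P$ vanishes on the interior, and by continuity everywhere. The second term defines $\omega^\del$. The map $j$ is surjective onto the compactly supported sections of any finite set of factors of $J$, so $j^*$ is injective. This gives uniqueness, and transfers the symmetry, closedness and invariance of $\calL_Q\omega_M$ to $\omega^\del$.
\end{proof}

\begin{defn}\label{def:bc}
A \emph{local boundary condition} is a local moduli problem $L$ on $N$ together with $(f,\eta)$ such that $(J,\omega^\del,f,\eta)$ is a Lagrangian thickening of $L$.

A \emph{strict phase space} is a local moduli problem $(V,Q_V)$ on $N$ with an invariant strictly local symplectic form $\omega_V$ of degree $0$, together with an equivalence $I:V\to J$ and a closed local $2$-form $\theta$ such that $I^*\omega^\del=\omega_V+\calL_{Q_V}\theta$.
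\end{defn}

A strict phase space is the structure postulated in \cite[Hypothesis 2.5]{CEG}, with its form tied to the Green form.

\subsection{Construction of the Boundary Theory}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The data in the statement are the presentations of $(J,\omega^\del,f,\eta)$. They form a contractible space by Theorem \ref{thm:equiv}, and in each of them $\calZ_\Pi(L)\to J$ is an equivalence by Lemma \ref{lem:23}. It remains to compare with \cite{BY}.

Let $(V,\omega_V,I,\theta)$ be any strict phase space, and let $(V,\omega_V,f,\eta)$ be a Lagrangian thickening of $L$. By Lemma \ref{lem:23}, $(If,\eta+f^*\theta)$ is a local boundary condition, and $(I,\theta)$ is a morphism of thickenings. Composition with it takes presentations to presentations, so $\Pi$ may be computed in $V$. Suppose in particular that $L\subset V$ is a Lagrangian subbundle preserved by the brackets, and that $\eta=0$. A Lagrangian complement identifies $(V,\omega_V)$ with $(T^*L,\omega_\can)$. By Step 4 of Proposition \ref{prop:lift}, this is a presentation, whose $\Pi$ is the part of the Hamiltonian of $Q_V$ of fibre weight at least $2$. This is the formula of \cite[Theorem 3.15]{BY}.

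Finally, suppose that the theory is topological normal to $N$, so that on the collar it is the tensor product of $\Omega^\bullet_{[0,\e)}$ with the phase space $V$ of \cite{BY}. Then $J=V[[t]][dt]$. The inclusion $I:V\to J$ of the constants is a strict map, and it is an equivalence by the formal Poincar\'e lemma. By Stokes' theorem, $\omega^\del$ is the pullback of $\omega_V$ under $t=dt=0$, for the appropriate orientation of the interval. So $(V,\omega_V,I,0)$ is a strict phase space, and the preceding paragraph applies.
\end{proof}

We call $(L,\Pi)$ the \emph{boundary theory}. By Remark \ref{rmk:gauge}, the structure of \cite{BY} is independent, up to isomorphism, of the complement used to define it. Note also that a theory which has a local boundary condition has a strict phase space, namely $\calZ_\Pi(L)$.

\subsection{Non-Characteristic Boundaries}

The condition under which we construct the phase space involves only the linear part $d$ of $Q$. To include systems of mixed order, we state it using indices in the manner of Douglis and Nirenberg.

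\begin{defn}\label{def:nc}
The boundary is \emph{non-characteristic} if, for some collar and some trivialization as above, there is a decomposition $E|_N=\bigoplus_{w\in\frac12\Z}E_w$ into graded subbundles such that the following hold on the collar.
\begin{enumerate}
\item The pairing $\omega$ pairs $E_w$ only with $E_{1-w}$.
\item The component $E_w\to E_{w'}$ of $d$ has the form $\sum_{0\leq n\leq w'-w}q_n(t)\del_t^n$, where the $q_n(t)$ are differential operators along $N$. If $w'-w\in\N$, then $q_{w'-w}(0)$ is a bundle map.
\item Let $\sigma$ be the endomorphism of $E|_N$ with components $q_{w'-w}(0)$ for $w'-w\in\N$, and zero otherwise. The complex $(E|_N,\sigma)$ is fibrewise exact.
\end{enumerate}
We call $w$ the \emph{index} of $E_w$.
\end{defn}

Here $\sigma^2=0$ follows from $d^2=0$ by taking the coefficients of top order in $\del_t$.

\begin{prop}\label{prop:elliptic}
The boundary is non-characteristic if the principal symbol complex of $(E,d)$ is exact at the nonzero conormal vectors of $N$, and in particular if $(E,d)$ is elliptic. It is also non-characteristic if the theory is topological normal to $N$.
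\end{prop}

\begin{proof}
Let $r_n$ be the order of $d:E^n\to E^{n+1}$. Up to sign its formal adjoint is $d:E^{-n}\to E^{1-n}$, so $r_{-n}=r_n$. Give $E^n$ the index $w(n)$, where $w(0)=(1-r_0)/2$ and $w(n+1)=w(n)+r_n$. Then $w(n)+w(1-n)=1$, and $\sigma$ is the principal symbol at $dt$. For a theory topological normal to $N$, take the index to be the cohomological degree. Then $\sigma$ is multiplication by $dt$.
\end{proof}

\subsection{Construction of the Phase Space}

We will filter $J$ so that its associated graded is a complex of bundles with a pairing that is nondegenerate on cohomology. The ranks of the cohomology may jump along $N$, so we need the following lemma. In it, all maps and pairings are bundle maps.

\begin{lemma}\label{lem:surgery}
Let $(G,\sigma)$ be a complex of bundles with an invariant antisymmetric pairing $\beta:G\otimes G\to\Dens_N$ of degree $0$, which is nondegenerate on the cohomology of each fibre. Then there are
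\begin{itemize}
\item a contractible complex of bundles $C$,
\item an antisymmetric pairing $\vartheta$ of degree $-1$ on $G\oplus C$, and
\item a decomposition of complexes $G\oplus C=V\oplus R$ with $R$ contractible,
\end{itemize}
such that $\beta'=\beta+\calL_\sigma\vartheta$ is fibrewise nondegenerate on $V$. If $G$ has a second grading, preserved by $\sigma$, for which $\beta$ has degree zero, then all of these can be chosen homogeneous for it.
\end{lemma}

\begin{proof}
For $n>0$, let $C_n$ be the complex $\id:(G^n)^!\to(G^n)^!$ in degrees $-n$ and $1-n$. Put $C=\bigoplus_nC_n$ and $G'=G\oplus C$. Let $\vartheta$ pair the second term of $C_n$ canonically with $G^n$, and vanish on all other pairs of summands. The map $b=(\beta')^\flat:G'\to(G')^!$ is a fibrewise quasi-isomorphism. It is surjective in each degree $-n<0$, because $(G')^n=G^n$ and $b$ restricts to $\pm\id$ on the first term of $C_n$.

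For $n>0$, let $R^{-n}$ be the kernel of $b$ in degree $-n$, which is a subbundle. Put $R^0=\sigma R^{-1}$ and $R^{>0}=0$, so that $R\subset\ker b$. We claim that $R$ is fibrewise exact. In degree $0$ this is clear. Let $x\in R^{-n}$ be closed. Since $b$ is injective on cohomology, $x=\sigma y$ for some $y$, and $by$ is closed. Since $b$ is surjective on cohomology and in negative degrees, $by=by'$ for some closed $y'$. Then $y-y'\in R$ and $\sigma(y-y')=x$, which proves the claim.

By induction from the lowest degree, $\sigma$ has locally constant rank on each $R^{-n}$. So $R^0$ is a subbundle, and $R$ has a contraction $h$. If $p:G'\to R$ is any bundle projection, then $\sigma hp+hp\sigma$ is a projection onto $R$ which is a chain map. Let $V$ be its kernel.

The map $V\to V^!$ induced by $\beta'$ is a fibrewise quasi-isomorphism. It is an isomorphism in negative degrees by construction, and in positive degrees by antisymmetry. It is therefore an isomorphism in degree $0$ as well. Every step respects a second grading, if $(G^n)^!$ is given the dual grading.
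\end{proof}

\begin{theo}\label{thm:phase}
A classical field theory with non-characteristic boundary has a strict phase space $V$.
\end{theo}

\begin{proof}
\emph{Step 1: levels.} Give the factor of $J$ which records $\del_t^i\varphi_w|_N$ the \emph{level} $w+i$. Then
$$J=\prod_{m\in\frac12\Z}J_m,\qquad J_m=\bigoplus_{w\,:\,m-w\in\N}E_w,$$
and the levels are bounded below. By condition 2, the differential of $J$ is $\sigma+\epsilon$, where $\sigma$ preserves the level and $\epsilon$ strictly raises it. There is an exact sequence of complexes of bundles
\begin{equation}\label{eq:ses}
0\to E^{>m}\to\bigoplus_{w\in m+\Z}E_w\to J_m\to0,\qquad E^{>m}=\bigoplus_{w-m\in\Z_{>0}}E_w ,
\end{equation}
whose middle term is exact by condition 3. Let $r$ be the largest index. Then $J_m$ is exact for $m\geq r$, and $J_m=0$ for $m<1-r$.

\emph{Step 2: the leading part of the Green form.} By definition,
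$$\omega^\del_0(j\varphi,j\psi)=\int_M\omega(d\varphi,\psi)+(-1)^{|\varphi|}\omega(\varphi,d\psi).$$
Let $\varphi$ and $\psi$ have indices $w$ and $w'$, and put $n=1-w-w'$. Only the component $E_w\to E_{1-w'}$ of $d$ contributes to the first term, and it has order at most $n$ in $\del_t$. Integrate that term by parts until $\varphi$ carries no derivatives. The integrals over $M$ cancel, and what remains is
$$-\sum_{i+l=n-1}(-1)^l\int_N\omega(\sigma\,\del_t^i\varphi,\del_t^l\psi)\ +\ \text{terms with }i+l<n-1 .$$
Here we identify $\Dens_M|_N$ with $\Dens_N$ using $|dt|$. The equation $i+l=n-1$ says that the two levels sum to zero. Hence
$$\omega^\del_0=\beta+(\text{terms pairing levels with negative sum}),$$
where $\beta$ is a bundle pairing of $J_m$ with $J_{-m}$. It is $\sigma$-invariant, since $\omega_0^\del$ is $d$-invariant.

The formula shows that $\beta^\flat=-\rho c$ on $J_m$. Here $c:J_m\to E^{>m}$ is the off-diagonal block of $\sigma$ in \eqref{eq:ses}, and
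$$\rho:E^{>m}\to(J_{-m})^!,\qquad\rho(\chi)(\psi)=(-1)^{-m-w'}\omega(\chi,\psi)\quad\text{for }\psi\in E_{w'} .$$
The map $c$ induces the connecting homomorphism of \eqref{eq:ses}, which is an isomorphism on the cohomology of each fibre. The map $\rho$ is an isomorphism of bundles by condition 1. Moreover, the top order coefficient of the invariance of $\omega_M$ in the interior gives
$$(-1)^n\omega(\sigma\chi,\psi)+(-1)^{|\chi|}\omega(\chi,\sigma\psi)=0$$
whenever $\chi$ and $\psi$ have indices summing to $1-n$. This says that $\rho$ anticommutes with the differentials. So $\beta$ is nondegenerate on fibrewise cohomology.

\emph{Step 3: a model of finite rank.} Apply Lemma \ref{lem:surgery} to $G=\bigoplus_{m<r}J_m$, with the level as second grading. We obtain $C$, $\vartheta$, $\beta'$ and a decomposition
$$J\oplus C=V\oplus R',\qquad R'=R\oplus\prod_{m\geq r}J_m,$$
of complexes for the differential $\sigma$. The summand $R'$ has a contraction $h$ by level-preserving bundle maps, with $h^2=0$. Extend $h$ by zero on $V$, and $\epsilon$ by zero on $C$.

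Let $\iota$ be the inclusion of $V$. The perturbation lemma \cite{Crainic} gives a differential on $V$ for which
$$\iota'=\sum_{n\geq0}(-h\epsilon)^n\iota:V\to(J\oplus C,\sigma+\epsilon)$$
is a homotopy equivalence. The differential, the inverse and the homotopy are given by similar geometric series in $h$ and $\epsilon$. Since $\epsilon$ raises the level by at least $\frac12$, only finitely many terms contribute to each level of the output. So all of these are differential operators, and $\iota'$ is a local homotopy equivalence.

\emph{Step 4: a strictly local constant form.} Extend $\vartheta$ by zero to $J\oplus C$, and put $\tilde\omega=(\iota')^*(\omega^\del_0+\calL_{\sigma+\epsilon}\vartheta)$. Since $\iota'-\iota$ and $\epsilon$ raise the level, $\tilde\omega$ differs from $\omega_V:=\beta'|_V$ by terms pairing levels with negative sum. As $\omega_V$ is a nondegenerate bundle pairing,
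$$\tilde\omega(v,v')=\omega_V((1+\nu)v,v')$$
for a differential operator $\nu$ of degree $0$ which strictly raises the level. This operator is nilpotent. It is self-adjoint for $\omega_V$, because both forms are antisymmetric. Hence $z=(1+\nu)^{-1/2}$ is an invertible differential operator, given by a finite binomial series, and $z^*\tilde\omega=\omega_V$.

Transport the differential of $V$ along $z$. Let $u:V\to J$ be the composite of $\iota'z$ with the projection, and put $\theta_0=-(\iota'z)^*\vartheta$. Then $u$ is a local homotopy equivalence, and
$$u^*\omega_0^\del=\omega_V+\calL_d\theta_0 .$$

\emph{Step 5: the interactions.} Apply Lemma \ref{lem:transfer} with $L=0$, $\sA=k$ and $\sB=0$. It gives a structure $Q'$ on $V$ and a map $F:(V,Q')\to J$ with linear part $u$. The form $\omega'=F^*\omega^\del-\calL_{Q'}\theta_0$ is closed and $Q'$-invariant, with constant term $\omega_V$. By Lemma \ref{lem:darboux} there is a formal automorphism $\phi$ with $\phi^*\omega'=\omega_V$. Let $Q_V$ be the pullback of $Q'$ along $\phi$. Then $(V,Q_V,\omega_V)$, with $I=F\phi$ and $\theta=\phi^*\theta_0$, is a strict phase space.
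\end{proof}

\subsection{Existence of Local Boundary Conditions}

The degree $0$ part $V^0$ of a strict phase space is a symplectic vector bundle, with form valued in $\Dens_N$. Boundary conditions can be produced from this bundle alone, whatever the interactions.

\begin{cor}\label{cor:exist}
Suppose that the boundary is non-characteristic, and let $V$ be the phase space of Theorem \ref{thm:phase}. Every Lagrangian subbundle $\Lambda\subset V^0$ determines a local boundary condition. In particular, one exists near each point of $N$. If all indices lie in $\frac12+\Z$, then one exists on all of $N$.
\end{cor}

\begin{proof}
The subbundle $L=\Lambda\oplus V^{>0}$ is Lagrangian. The components of $Q_V$ have degree $1$, so they take inputs in $L$ to $V^{>0}\subset L$. Thus $V$ is a Lagrangian thickening of $L$ with $\eta=0$, and we compose with $I$ as in the proof of Theorem \ref{thm:A}. Lagrangian subbundles always exist locally. If all indices lie in $\frac12+\Z$, then so do all levels of $V$. Since $\omega_V$ pairs level $m$ with level $-m$, the part of $V^0$ of positive level is then Lagrangian.
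\end{proof}

Theorem \ref{thm:C} follows from Proposition \ref{prop:elliptic}, Theorem \ref{thm:phase} and Corollary \ref{cor:exist}.

\section{Examples}\label{sec:ex}

In this section, we give one example outside each of the two hypotheses of \cite{BY}, and one which shows the need for a hypothesis in Theorem \ref{thm:C}.

\subsection{Yang--Mills Theory}

Let $M$ be an oriented Riemannian $n$-manifold, let $t$ be the distance to $N$, and let $\g$ be a Lie algebra with an invariant nondegenerate pairing. First order Yang--Mills theory has action $\int\langle B,F_A\rangle+\frac12\langle B,*B\rangle$. Its BV fields are the following $\g$-valued forms, to which we assign indices as shown.
\[
\begin{array}{c|cccccc}
 & c & A & B & B^\dagger & A^\dagger & c^\dagger\\ \hline
\text{form degree} & 0&1&n-2&2&n-1&n\\
\text{degree} & -1&0&0&1&1&2\\
\text{index} & -\frac32&-\frac12&\frac12&\frac12&\frac32&\frac52
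\end{array}
\]
Up to signs, the components of $\sigma$ are
$$c\mapsto dt\,c,\qquad (A,B)\mapsto(dt\wedge A+*B,\ dt\wedge B),\qquad (B^\dagger,A^\dagger)\mapsto dt\wedge A^\dagger .$$
If $*B=-dt\wedge A$ then $B$ is tangential, so $dt\wedge B=0$ forces $B=0$. This gives exactness in degree $0$. Exactness at the two ends is clear, and a count of ranks gives it in degree $1$. So the boundary is non-characteristic.

Let $V$ be the bundle of $\g$-valued forms $(c,A,B,A^\dagger)$ on $N$. By \cite{CMR}, pulling back these four fields defines a strict map $\varpi:J\to V$ with $\omega^\del=\varpi^*\omega_V$. Here $\omega_V$ pairs $A$ with $B$ and $c$ with $A^\dagger$, and, up to sign conventions, $Q_V$ has Hamiltonian
$$S^\del=\int_N\langle B,dc+[A,c]\rangle+\tfrac12\langle A^\dagger,[c,c]\rangle .$$

The cohomology of $J_m$ for $m=-\frac32,-\frac12,\frac12,\frac32$ is identified by $\varpi$ with the summands $c,A,B,A^\dagger$ respectively, and the other $J_m$ are exact. The series of Step 3 above then contracts the kernel of $\varpi$, so $\varpi$ has a section which is a local homotopy equivalence. Lemma \ref{lem:transfer} extends this section to a map $I':(V,Q')\to J$. The composite $\varpi I'$ has linear part the identity, and $I=I'(\varpi I')^{-1}$ is a section of $\varpi$. Thus $(V,\omega_V,I,0)$ is a strict phase space.

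The Dirichlet condition $A=c=0$ is a Lagrangian subbundle of $V$ preserved by the brackets. Its boundary theory is
$$L=\bigl(\Omega^{n-2}_N\otimes\g\xrightarrow{\ d\ }\Omega^{n-1}_N\otimes\g\bigr),\qquad\Pi=\int_N\langle B,[A,c]\rangle+\tfrac12\langle A^\dagger,[c,c]\rangle ,$$
with $L$ in degrees $0$ and $1$, and with $(A,c)$ as fibre coordinates on $T^*L$. This is a degenerate classical field theory with a linear Poisson bivector. It describes the conserved electric current on the boundary.

\subsection{Boundary Degrees of Freedom}

If the bulk theory is zero, then $J=0$. A local boundary condition is then a local moduli problem $L'$ with a closed invariant $2$-form $\eta'$ of degree $-1$ such that $(\eta'_0)^\flat$ is a local homotopy equivalence. The form need not be constant, and its constant term need not be invertible. Theorem \ref{thm:A} assigns to it a local homotopy Poisson structure. This is a local counterpart of the passage from symplectic to Poisson structures in \cite{CPTVV} \cite{Pridham}.

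More generally, let $(L,f,\eta)$ be a local boundary condition for any theory. Then $L\times L'$, with the map $f\circ\mathrm{pr}_L$ and the form $\eta+\eta'$, is another one. Its map to $J$ is not injective unless $L'=0$.

\subsection{A Characteristic Boundary}

Let $M=\{t\geq0\}\subset\R^2$ with coordinates $(t,y)$. Consider the free scalar field with $d=\del_t\del_y:E^0\to E^1$, so that the boundary is a light ray. The Green form is a multiple of $\int_N\del_y\varphi\cdot\psi\,dy$, so the jet of the solution $\varphi=t$ lies in its kernel. This jet is a nonzero cocycle of degree $0$, and $J$ has no terms of negative degree.

Suppose there were a strict phase space. The jet would then equal $I_1v$ for a cocycle $v$ with nonzero cohomology class. The equation $I_1^*\omega_0^\del=\omega_V+\calL_d\theta_0$ would make $\omega_V^\flat v$ exact, which is impossible because $\omega_V^\flat$ is an isomorphism of complexes. Hence this theory has no strict phase space and, by Theorem \ref{thm:A}, no local boundary condition.

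\end{document}
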